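\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SG}{S\mathcal{G}}

\title[Finite supports and PAC fields]{Finite Supports and the SOP$_{n}$ Hierarchy in PAC Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramsey proved that, for every $n \geq 1$, a PAC field obtained from a graph by the coding of Cherlin, van den Dries, and Macintyre is NSOP$_{n}$ exactly when the graph is. We give a short proof. The models of the theory of the Galois group are recognized from their maximal subgroups, and each of their elements is a term in finitely many points of a graph and a pure set. The Erd\H{o}s--Rado theorem then carries any instance of SOP$_{n}$ back to the graph. No description of types, algebraic closure, or independence in the Galois group is needed.
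\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

To find a group at a given place in the classification hierarchy, one can often start from a graph. Mekler's construction \cite{Mek} turns a suitable graph into a nilpotent group with the same stability spectrum, and it respects many other dividing lines as well \cite{CH,Ahn,BPT}. Ramsey \cite{Ram} recently showed that a construction of Cherlin, van den Dries, and Macintyre \cite{CDM}, first used for questions of decidability, does a similar job for fields. It attaches to a graph $\Gamma$ a profinite group $G_{\Gamma}$, and realizes the universal Frattini cover $\widetilde{G_{\Gamma}}$ as the absolute Galois group of a field $K$ which is \emph{pseudo-algebraically closed} (PAC), meaning that absolutely irreducible $K$-varieties have $K$-points. Ramsey's theorem says that, for each $n \geq 1$, any such $K$ is NSOP$_{n}$ if and only if $\Gamma$ is. Consequently, for $n \geq 3$, there are pure fields separating SOP$_{n}$ from SOP$_{n+1}$.

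Work of Chatzidakis \cite{Cha19} reduces the problem from the field to the inverse system $S(\widetilde{G_{\Gamma}})$ of its Galois group. The difficulty is to pass from the inverse system to the graph, and this occupies most of \cite{Ram}. There the models of $\Th(S(\widetilde{G_{\Gamma}}))$ are identified in three stages, using bounds on arbitrary finite quotients of $G_{\Gamma}$. Types and algebraic closure are then described, the maximal pro-$2$ quotient is shown to be an $H$-structure, and the resulting independence relation is shown to be stationary relative to the graph.

We replace this analysis by two observations. The first is that a projective profinite group is determined by its Frattini quotient, which can be read off from the maximal subgroups. So only the quotients $C_{2}$, $D_{p}$, and $D_{q}$ have to be tracked, and the identification of the models takes a paragraph. The second is that the identification, applied to a saturated model, nearly finishes the proof. It exhibits each tuple of that model as the value of one of countably many terms at a finite tuple from a graph with a pure set adjoined, in a way that commutes with automorphisms. A long chain witnessing SOP$_{n}$ can be thinned out so that it uses a single term. Its arguments can be closed up into a cycle in the graph, and applying the term gives a cycle in the inverse system.

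Several ingredients come from earlier work. The explicit form of the Frattini cover (Lemma \ref{lem:cover}), the description of the models that follows from Theorem \ref{thm:identification}, and Proposition \ref{prop:field} are due to Ramsey \cite{Ram}. All are proved here, and no result of \cite{Ram} is assumed. Writing the elements of a saturated model as terms and lifting automorphisms of the graph is the method of Chernikov and Hempel \cite{CH} for Mekler groups, which Ahn \cite{Ahn} applied to SOP$_{1}$. It is also close to the representations of Cohen and Shelah \cite{CS}. Our contribution is the proof of the identification through maximal subgroups, and the observation that it makes this method available here. Beyond standard facts, we quote two theorems of Chatzidakis on general PAC fields, a criterion for SOP$_{1}$ from \cite{KR}, and, for $n = 2$ only, Mutchnik's theorem \cite{Mut}. The proof in \cite{Ram} relies on these papers too. The descriptions of algebraic closure and Kim-independence in \cite{Ram} have their own interest, and our argument does not recover them.

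Section \ref{sec:profinite} collects background on profinite groups. Section \ref{sec:coding} describes the coding groups and their covers, and Section \ref{sec:identification} characterizes the covers by first-order conditions. Section \ref{sec:transfer} transfers NSOP$_{n}$ from the graph to the inverse system. Section \ref{sec:fields} passes to fields and concludes with the main result, Theorem \ref{thm:main}.

\section{Profinite groups and inverse systems} \label{sec:profinite}

Throughout, languages are countable and homomorphisms of profinite groups are continuous. We write $C_{m}$ for the cyclic group of order $m$, with $C_{2} = \{\pm 1\}$. For an odd prime $\ell$, the dihedral group of order $2\ell$ is $D_{\ell} = C_{\ell} \rtimes C_{2}$. A \emph{character} is a homomorphism to $C_{2}$. The characters of a group form an $\mathbb{F}_{2}$-vector space, which we write multiplicatively.

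\subsection{Inverse systems}

The \emph{inverse system} $S(G)$ of a profinite group $G$ is a many-sorted structure. Its $m$th sort consists of the cosets $gU$ of open normal subgroups $U$ of index at most $m$. It has relations expressing $U \subseteq U'$ and $gU \subseteq g'U'$, and a relation giving the multiplication of each $G/U$. An epimorphism $r : G \to H$ induces an embedding $S(H) \to S(G)$, namely $a \mapsto r^{-1}(a)$.

\begin{fact}[\cite{CDM}; see {\cite[Section 1]{Cha19}}] \label{fact:systems}
Up to isomorphism, the structures $S(G)$ form an elementary class.
\end{fact}

\begin{rem} \label{rem:hom}
A homomorphism from $G$ to a finite group $B$ is coded by its non-empty fibers, which are elements of $S(G)$. Thus $\Hom(G,B)$ is interpretable in $S(G)$, uniformly in $G$, and each homomorphism $B \to B'$ induces a definable map $\Hom(G,B) \to \Hom(G,B')$. Taking $B = C_{2} \times C_{2}$ shows that the product of characters is definable. The group $G$ is \emph{projective} when $\Hom(G,B) \to \Hom(G,B')$ is onto for every epimorphism of finite groups $B \to B'$. So projectivity is expressed by a set of sentences about $S(G)$.
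\end{rem}

\subsection{Frattini covers}

The \emph{Frattini subgroup} $\Phi(G)$ is the intersection of the maximal open subgroups of $G$. An epimorphism $H \to G$ is a \emph{Frattini cover} if its kernel lies in $\Phi(H)$, or equivalently, if no proper closed subgroup of $H$ maps onto $G$. For a prime $\ell$ and a set $Z$, let $F_{\ell}(Z)$ be the free pro-$\ell$ group on a basis indexed by $Z$ and converging to $1$. It is the inverse limit of the free pro-$\ell$ groups on the finite subsets of $Z$, and the natural map $F_{\ell}(Z) \to C_{\ell}^{Z}$ is a Frattini cover.

\begin{fact} \label{fact:frattini}
Let $G$ be a profinite group.
\begin{enumerate}
\item Up to isomorphism, there is exactly one Frattini cover $\widetilde{G} \to G$ with $\widetilde{G}$ projective. It is called the \emph{universal Frattini cover} \cite[Proposition 22.6.1]{FJ}.
\item If the $\ell$-Sylow subgroups of $G$ are free pro-$\ell$ for every prime $\ell$, then $G$ is projective \cite[Proposition 22.10.4]{FJ}.
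\end{enumerate}
\end{fact}

Call an open normal subgroup $U$ of $G$ \emph{primitive} if it is the normal core of a maximal open subgroup. This means that $G/U$ has a maximal subgroup with trivial core, which holds, for example, when $G/U$ is $C_{2}$ or $D_{\ell}$. The intersection of the primitive subgroups is $\Phi(G)$. If $H \to G$ is a Frattini cover, then the primitive subgroups of $H$ are exactly the preimages of those of $G$.

\section{Coding graphs in groups} \label{sec:coding}

\subsection{The groups and their maximal subgroups}

Fix distinct odd primes $p$ and $q$. A graph is a pair $\Gamma = (V,R)$, where $R$ is a set of two-element subsets of $V$. A \emph{padded graph} $N$ consists of a graph $(V,R)$ and a set $I$ disjoint from $V$. We view $N$ as a structure with universe $V \cup I$, with a predicate for $V$ and with the edge relation. A graph is a padded graph with $I = \emptyset$.

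\begin{defn}
Let $N$ be a padded graph and let $J = V \sqcup R$. For $v \in V$, put $\ell_{v} = p$ and let $\chi_{v} : C_{2}^{N} \to C_{2}$ be the $v$th coordinate. For $e = \{v,w\} \in R$, put $\ell_{e} = q$ and $\chi_{e} = \chi_{v}\chi_{w}$. Define
$$
A_{N} = \prod_{j \in J} C_{\ell_{j}} = C_{p}^{V} \times C_{q}^{R}, \qquad G_{N} = A_{N} \rtimes C_{2}^{N},
$$
where $\tau \in C_{2}^{N}$ raises the $j$th coordinate to the power $\chi_{j}(\tau)$. For $j \in J$, let $\pi_{j} : G_{N} \to D_{\ell_{j}}$ be the epimorphism $(a,\tau) \mapsto (a_{j},\chi_{j}(\tau))$.
\end{defn}

For a graph $\Gamma$, this is the group $G_{\Gamma}$ of \cite{Ram}. It is defined there as a subgroup of $D_{p}^{V} \times W^{R}$, where $W = C_{q} \rtimes (D_{p} \times D_{p})$ and $D_{p} \times D_{p}$ acts through the product of the two maps $D_{p} \to C_{2}$. The subgroup consists of the tuples whose coordinate at each edge lies over the coordinates at its two ends. Such a tuple amounts to an element of $D_{p}^{V}$ together with one element of $C_{q}$ for each edge, which gives the description above.

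\begin{lem} \label{lem:maximal}
A maximal open subgroup $H$ of $G_{N}$ either contains $A_{N}$ and has index $2$, or has normal core $\ker(\pi_{j})$ for some $j \in J$.
\end{lem}

\begin{proof}
Write $A = A_{N}$. If $A \subseteq H$, then $H/A$ is maximal in $C_{2}^{N}$, so it has index $2$.

Otherwise $G_{N} = AH$. Since $A$ is abelian, $B = A \cap H$ is normal in $G_{N}$. The $C_{2}^{N}$-module $A/B$ is simple, since a submodule $B'$ strictly between $B$ and $A$ would give $H \subsetneq HB' \subsetneq G_{N}$. The factors $C_{\ell_{j}}$ generate a dense subgroup of $A$, so one of them is not contained in $B$. Any such factor is isomorphic to $A/B$ as a module. As the pairs $(\ell_{j},\chi_{j})$ are distinct, there is only one such $j$, and hence $B = A \cap \ker(\pi_{j})$.

Now $\ker(\pi_{j})/B$ is a normal pro-$2$ subgroup of $G_{N}/B$, while $H/B$ has odd index $\ell_{j}$. Therefore $\ker(\pi_{j}) \subseteq H$. Finally, $\pi_{j}(H)$ has order $2$, so its core in $D_{\ell_{j}}$ is trivial.
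\end{proof}

\subsection{The projective cover}

Following \cite[Section 2.4]{Ram}, we replace each Sylow subgroup of $G_{N}$ by a free one. Let $(y_{j})_{j \in J}$ list the bases of $F_{p}(V)$ and $F_{q}(R)$, let $(x_{i})_{i \in N}$ be the basis of $F_{2}(N)$, and put
$$
P_{N} = (F_{p}(V) \times F_{q}(R)) \rtimes F_{2}(N).
$$
Here $F_{2}(N)$ acts through its quotient $C_{2}^{N}$, and $\tau \in C_{2}^{N}$ acts by $y_{j} \mapsto y_{j}^{\chi_{j}(\tau)}$.

An embedding $s : N_{0} \to N$ of a finite padded graph gives an epimorphism
$$
r_{s} : P_{N} \to P_{N_{0}},
$$
which sends $x_{s(i)} \mapsto x_{i}$ and $y_{s(j)} \mapsto y_{j}$, and kills the other basis elements. It respects the actions because $\chi_{s(j)}$ depends only on coordinates in the image of $s$. These maps identify $P_{N}$ with the inverse limit of the groups $P_{N_{0}}$, as $N_{0}$ ranges over the finite substructures of $N$. In particular, the action is continuous and $P_{N}$ is profinite.

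\begin{lem} \label{lem:cover}
The natural epimorphism $P_{N} \to G_{N}$ is the universal Frattini cover.
\end{lem}

\begin{proof}
The three free groups are Sylow subgroups of $P_{N}$, so $P_{N}$ is projective by Fact \ref{fact:frattini}(2). The map restricts to a Frattini cover from each of them onto its image, and by conjugacy the same is true of every Sylow subgroup.

Suppose a closed subgroup $H$ of $P_{N}$ maps onto $G_{N}$. Let $H_{\ell}$ be an $\ell$-Sylow subgroup of $H$, and let $Q \supseteq H_{\ell}$ be an $\ell$-Sylow subgroup of $P_{N}$. The image of $H_{\ell}$ is an $\ell$-Sylow subgroup of $G_{N}$, so it equals the image of $Q$. Hence $H_{\ell} = Q$. As this holds for each prime $\ell$, we get $H = P_{N}$.
\end{proof}

\section{Identifying the models} \label{sec:identification}

Let $G$ be a profinite group. For $\ell \in \{p,q\}$, let $\mathcal{D}_{\ell}(G)$ be the set of open normal subgroups $U$ with $G/U \cong D_{\ell}$. The \emph{sign} $\varepsilon_{U}$ of such a $U$ is the unique non-trivial character of $G$ that is trivial on $U$.

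\begin{defn} \label{defn:admissible}
We call $G$ \emph{admissible} if it satisfies the following:
\begin{enumerate}
\item $G$ is projective.
\item If $U$ is primitive, then $G/U$ is isomorphic to $C_{2}$, $D_{p}$, or $D_{q}$.
\item The family $(\varepsilon_{v})_{v \in \mathcal{D}_{p}(G)}$ is linearly independent.
\item Distinct members of $\mathcal{D}_{q}(G)$ have distinct signs, and each of these signs has the form $\varepsilon_{v}\varepsilon_{w}$ with $v \neq w$ in $\mathcal{D}_{p}(G)$.
\end{enumerate}
The graph $\Gamma(G)$ has vertex set $\mathcal{D}_{p}(G)$, and $v$ is adjacent to $w$ when $\varepsilon_{v}\varepsilon_{w}$ is the sign of a member of $\mathcal{D}_{q}(G)$.
\end{defn}

For admissible $G$, conditions (3) and (4) let us identify $\mathcal{D}_{q}(G)$ with the set of edges of $\Gamma(G)$.

\begin{lem} \label{lem:admissible}
Let $\Gamma$ be a graph.
\begin{enumerate}
\item $\widetilde{G_{\Gamma}}$ is admissible, and $\Gamma(\widetilde{G_{\Gamma}}) \cong \Gamma$.
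\item If $S(G) \equiv S(\widetilde{G_{\Gamma}})$, then $G$ is admissible, $\Gamma(G)$ is definable in $S(G)$, and $\Gamma(G) \equiv \Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The primitive subgroups of $\widetilde{G_{\Gamma}}$ are the preimages of those of $G_{\Gamma}$. By Lemma \ref{lem:maximal}, the latter are the open subgroups of index $2$ and the subgroups $\ker(\pi_{j})$. Every member of $\mathcal{D}_{p}$ or $\mathcal{D}_{q}$ is primitive. So $\mathcal{D}_{p}$ has one member for each vertex $v$, with sign induced by $\chi_{v}$. Likewise $\mathcal{D}_{q}$ has one member for each edge $\{v,w\}$, with sign induced by $\chi_{v}\chi_{w}$. Both assertions follow.

(2) By Remark \ref{rem:hom}, the graph $\Gamma(G)$ is uniformly definable, and each condition of Definition \ref{defn:admissible} is given by a set of sentences. For the second condition, use one sentence for each excluded finite group. For the third, use one sentence for each $k \geq 1$, saying that the signs of $k$ distinct vertices have non-trivial product.
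\end{proof}

\begin{thm} \label{thm:identification}
If $G$ is admissible, then $G \cong P_{N}$ for some padded graph $N$ whose underlying graph is $\Gamma(G)$.
\end{thm}

\begin{proof}
Write $\Gamma(G) = (V,R)$, so that $J = \mathcal{D}_{p}(G) \sqcup \mathcal{D}_{q}(G)$. Extend $(\varepsilon_{v})_{v \in V}$ to a basis $(\varepsilon_{i})_{i \in V \sqcup I}$ of the space of characters of $G$, and let $N$ be $\Gamma(G)$ padded by $I$. The map $\theta = (\varepsilon_{i})_{i \in N} : G \to C_{2}^{N}$ is onto, by linear independence and compactness. Its kernel is the intersection of all open subgroups of index $2$. Moreover $\varepsilon_{j} = \chi_{j} \circ \theta$ for each $j \in J$.

For each $j \in J$, choose an epimorphism $\rho_{j} : G \to D_{\ell_{j}}$ with kernel $j$. It has the form $\rho_{j}(g) = (f_{j}(g),\varepsilon_{j}(g))$. Hence
$$
\rho(g) = \big((f_{j}(g))_{j \in J},\theta(g)\big)
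$$
defines a homomorphism $\rho : G \to G_{N}$ with $\pi_{j} \circ \rho = \rho_{j}$. By Definition \ref{defn:admissible}(2), its kernel is the intersection of all primitive subgroups, which is $\Phi(G)$. Its image maps onto $G_{N}/A_{N}$ and onto each $G_{N}/\ker(\pi_{j})$. By Lemma \ref{lem:maximal}, the image lies in no maximal open subgroup, so $\rho$ is onto. Thus $\rho$ is a Frattini cover with projective domain, and $G \cong P_{N}$ by Fact \ref{fact:frattini}(1) and Lemma \ref{lem:cover}.
\end{proof}

\section{Model-theoretic transfer} \label{sec:transfer}

\subsection{The strong order properties}

\begin{defn}[\cite{She,DS}]
Let $T$ be a complete theory and $\varphi(x,y)$ a formula.
\begin{enumerate}
\item For $n \geq 3$, $\varphi$ has SOP$_{n}$ if some sequence $(a_{i})_{i < \omega}$ satisfies $\varphi(a_{i},a_{j})$ for all $i < j$, but no $(a'_{k})_{k \in \mathbb{Z}/n\mathbb{Z}}$ satisfies $\varphi(a'_{k},a'_{k+1})$ for all $k$.
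\item $\varphi$ has SOP$_{1}$ if there is a tree $(a_{\eta})_{\eta \in 2^{<\omega}}$ such that the formulas $\varphi(x,a_{\eta})$ along each branch are jointly consistent, while $\varphi(x,a_{\xi 1}) \wedge \varphi(x,a_{\eta})$ is inconsistent whenever $\eta$ extends $\xi 0$.
\item $\varphi$ has SOP$_{2}$ if the same holds with inconsistency for every pair of incomparable nodes.
\end{enumerate}
The theory $T$ is NSOP$_{n}$ if no formula has SOP$_{n}$.
\end{defn}

Each property NSOP$_{n}$ passes to interpretable structures.

\begin{fact} \label{fact:sop}
Let $T$ be a complete theory.
\begin{enumerate}
\item \cite[Proposition 2.4]{KR} Suppose $c_{i} \equiv_{c_{<i}d_{<i}} d_{i}$ for all $i < \omega$, the set $\{\psi(x,c_{i}) : i < \omega\}$ is consistent, and the formulas $\psi(x,d_{i})$ are pairwise inconsistent. Then $T$ has SOP$_{1}$.
\item \cite{Mut} $T$ is NSOP$_{1}$ if and only if it is NSOP$_{2}$.
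\end{enumerate}
\end{fact}

We will use NSOP$_{n}$ in the following form, where the tuples lie in a monster model of $T$ and may be infinite.

\begin{lem} \label{lem:types}
\begin{enumerate}
\item Suppose $T$ is NSOP$_{n}$, where $n \geq 3$, and $s_{i}s_{j} \equiv s_{0}s_{1}$ for all $i < j < \omega$. Then there is $(s'_{k})_{k \in \mathbb{Z}/n\mathbb{Z}}$ with $s'_{k}s'_{k+1} \equiv s_{0}s_{1}$ for all $k$.
\item Suppose $T$ is NSOP$_{1}$, and that $c_{i} \equiv_{c_{<i}d_{<i}} d_{i}$, $uc_{i} \equiv uc_{0}$, and $d_{i}d_{j} \equiv d_{0}d_{1}$ for all $i < j < \omega$. Then there is $u'$ with $u'd_{0} \equiv u'd_{1} \equiv uc_{0}$.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) fails, then by compactness some formula in $\tp(s_{0}s_{1})$ has SOP$_{n}$. If (2) fails, then $\psi(x,d_{0}) \wedge \psi(x,d_{1})$ is inconsistent for some $\psi \in \tp(uc_{0})$, and Fact \ref{fact:sop}(1) applies to $\psi$.
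\end{proof}

Put $\lambda = (2^{2^{\aleph_{0}}})^{+}$. By the Erd\H{o}s--Rado theorem, any coloring of the pairs from $\lambda$ with $2^{\aleph_{0}}$ colors has a homogeneous set of order type $\omega$. The next lemma is the usual extraction of an array from an SOP$_{1}$ tree (see the proof of \cite[Proposition 5.6]{CR}), except that the types are computed in a second structure.

\begin{lem} \label{lem:array}
Suppose $\varphi(x,y)$ has SOP$_{1}$ in a $\beth_{\omega}$-saturated structure $M$. Assign to each $y$-tuple $a$ from $M$ a label $t_{a}$ from a fixed countable set, and a finite tuple $s_{a}$ from a fixed structure $N$. Then there are $b$ and $(c_{i},d_{i})_{i < \lambda}$ in $M$ such that:
\begin{enumerate}
\item $\varphi(b,c_{i})$ holds for all $i$.
\item The formulas $\varphi(x,d_{i})$ are pairwise inconsistent.
\item For all $i$, we have $t_{c_{i}} = t_{d_{i}}$, and the tuples $s_{c_{i}}$ and $s_{d_{i}}$ have the same type over $(s_{c_{j}}s_{d_{j}})_{j < i}$.
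\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu = (2^{\lambda})^{+}$. By compactness and saturation, $M$ contains a tree $(a_{\eta})_{\eta \in 2^{<\mu}}$ as in the definition of SOP$_{1}$. We recursively choose $c_{i} = a_{\eta_{i}}$ and $d_{i} = a_{\nu_{i}}$, with the $\eta_{i}$ forming an increasing chain. At stage $i$, let $\xi = \bigcup_{j < i} \eta_{j}$, which lies in $2^{<\mu}$ because $\mu$ is regular. There are at most $2^{\lambda}$ possibilities for the label and the type in (3). So there are $\alpha < \beta < \mu$ such that (3) holds with $\nu_{i} = \xi 0^{\alpha} 1$ and $\eta_{i} = \xi 0^{\beta} 1$. Each later $\nu_{j}$ extends $\eta_{i}$, and hence extends $\xi 0^{\alpha} 0$. This gives (2). The $\eta_{i}$ lie on one branch, so saturation provides $b$ as in (1).
\end{proof}

\subsection{Terms and preservation}

\begin{defn}
A structure $M$ is \emph{finitely supported over} a structure $N$ if there is a countable set of partial maps from finite tuples of $N$ to finite tuples of $M$, called \emph{terms}, such that:
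\begin{enumerate}
\item Every finite tuple from $M$ equals $t(s)$ for some term $t$ and some $s$.
\item For each $\sigma \in \Aut(N)$ there is $\hat{\sigma} \in \Aut(M)$ such that, whenever $t(s)$ is defined, $t(\sigma s)$ is defined and equals $\hat{\sigma}(t(s))$.
\end{enumerate}
\end{defn}

\begin{lem} \label{lem:support}
For every padded graph $N$, the structure $S(P_{N})$ is finitely supported over $N$.
\end{lem}

\begin{proof}
We take one term $t$ for each padded graph $N_{0}$ on a set $\{1,\ldots,k\}$ and each finite tuple $a$ from $S(P_{N_{0}})$. It is defined on the $k$-tuples $s$ which are embeddings $N_{0} \to N$, and its value is $t(s) = r_{s}^{-1}(a)$. Each $P_{N_{0}}$ is topologically finitely generated, so $S(P_{N_{0}})$ is countable, and there are only countably many terms.

Since $P_{N}$ is the inverse limit of the groups $P_{N_{0}}$, any finitely many open subgroups contain the kernel of a single $r_{s}$. This gives (1). For (2), let $\hat{\sigma}$ be the automorphism of $P_{N}$ with $x_{i} \mapsto x_{\sigma(i)}$ and $y_{j} \mapsto y_{\sigma(j)}$, acting on cosets. Then $r_{\sigma s} \circ \hat{\sigma} = r_{s}$, so $\hat{\sigma}(r_{s}^{-1}(a)) = r_{\sigma s}^{-1}(a)$.
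\end{proof}

\begin{prop} \label{prop:transfer}
Let $n = 1$ or $n \geq 3$. Suppose $M$ is $\beth_{\omega}$-saturated and finitely supported over $N$, where $N$ is $\omega$-saturated and strongly $\omega$-homogeneous. If $\Th(N)$ is NSOP$_{n}$, then so is $\Th(M)$.
\end{prop}

\begin{proof}
Finite tuples of $N$ with the same type are conjugate under $\Aut(N)$. Hence, whenever $t(s)$ and $t'(s')$ are defined,
\begin{equation*}
uu' \equiv ss' \text{ in } N \quad \Longrightarrow \quad t(u)\,t'(u') \equiv t(s)\,t'(s') \text{ in } M, \tag{$*$}
\end{equation*}
and in particular $t(u)$ and $t'(u')$ are defined. For each finite tuple $a$ from $M$, fix an expression $a = t_{a}(s_{a})$. Suppose that $\varphi$ has SOP$_{n}$ in $M$.

\textbf{Case 1}: $n \geq 3$. By saturation, there is $(a_{i})_{i < \lambda}$ in $M$ with $\varphi(a_{i},a_{j})$ for all $i < j$. Color the pair $i < j$ by $t_{a_{i}}$ and $\tp(s_{a_{i}}s_{a_{j}})$. Pass to a homogeneous set and index it by $\omega$, so that all the $a_{i}$ have the same term $t$. By Lemma \ref{lem:types}(1) and $\omega$-saturation, there is $(s'_{k})_{k \in \mathbb{Z}/n\mathbb{Z}}$ in $N$ with $s'_{k}s'_{k+1} \equiv s_{a_{0}}s_{a_{1}}$. By $(*)$, we have $\varphi(t(s'_{k}),t(s'_{k+1}))$ for all $k$, a contradiction.

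\textbf{Case 2}: $n = 1$. Take $b$ and $(c_{i},d_{i})_{i < \lambda}$ from Lemma \ref{lem:array}. Color the pair $i < j$ by $t_{c_{i}}$, $\tp(s_{b}s_{c_{i}})$, and $\tp(s_{d_{i}}s_{d_{j}})$. Pass to a homogeneous set and index it by $\omega$. The conclusions of Lemma \ref{lem:array} still hold, and now all the $c_{i}$ and $d_{i}$ have the same term. By Lemma \ref{lem:types}(2) and $\omega$-saturation, there is $u'$ in $N$ with $u's_{d_{0}} \equiv u's_{d_{1}} \equiv s_{b}s_{c_{0}}$. By $(*)$, the tuple $b' = t_{b}(u')$ satisfies $b'd_{0} \equiv b'd_{1} \equiv bc_{0}$. So $\varphi(b',d_{0}) \wedge \varphi(b',d_{1})$ holds, a contradiction.
\end{proof}

\begin{rem}
The saturation of $M$ is essential. The finite subsets of an infinite pure set, ordered by inclusion, are finitely supported over that set and have the strict order property. This is why we need Theorem \ref{thm:identification} in addition to Lemma \ref{lem:cover}.
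\end{rem}

\begin{thm} \label{thm:group}
Let $n = 1$ or $n \geq 3$, and let $\Gamma$ be a graph with NSOP$_{n}$ theory. Then $\Th(S(\widetilde{G_{\Gamma}}))$ is NSOP$_{n}$.
\end{thm}

\begin{proof}
If $\Gamma$ is finite, then $\widetilde{G_{\Gamma}} \cong P_{\Gamma}$ is finitely generated, so every sort is finite and there is nothing to prove. Assume $\Gamma$ is infinite. Let $M \equiv S(\widetilde{G_{\Gamma}})$ be a special model whose cardinality has cofinality greater than $\beth_{\omega}$. Then $M$, and any graph $\emptyset$-definable in $M$, is $\beth_{\omega}$-saturated and strongly $\omega$-homogeneous \cite[Section 10.4]{Hod}.

By Fact \ref{fact:systems} and Lemma \ref{lem:admissible}, we have $M \cong S(G)$ with $G$ admissible and $\Gamma(G) \equiv \Gamma$. By Theorem \ref{thm:identification} and Lemma \ref{lem:support}, $M$ is finitely supported over the disjoint union $N$ of $\Gamma(G)$ and a pure set $I$. Whatever the size of $I$, the structure $N$ is $\omega$-saturated and strongly $\omega$-homogeneous, because $\Gamma(G)$ is. A model of $\Th(N)$ is interpretable in $\Gamma$, using for $I$ either a finite set or a second copy of the vertex set. So $\Th(N)$ is NSOP$_{n}$, and Proposition \ref{prop:transfer} applies.
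\end{proof}

\section{From groups to PAC fields} \label{sec:fields}

\subsection{Facts about PAC fields}

For a field $L$, let $L^{s}$ be its separable closure and let $\SG(L)$ be the inverse system of its absolute Galois group. If $B \preceq L$, then $L/B$ is regular, and restriction of automorphisms makes $\SG(B)$ a substructure of $\SG(L)$. \emph{SCF-independence} means non-forking independence in the stable field $L^{s}$. Theorem numbers in \cite{Cha19} refer to the arXiv version.

\begin{fact}[{\cite[Theorem 2.9]{Cha19}}] \label{fact:nsopn}
Let $n \geq 3$ and let $K$ be a PAC field. If $\Th(\SG(K))$ is NSOP$_{n}$, then so is $\Th(K)$.
\end{fact}

The other two facts are needed only for the analogous statement with $n = 1$.

\begin{fact}[{\cite[Theorem 2.1]{Cha19}}] \label{fact:amalgamation}
Let $L$ be a PAC field, and let $B_{0},B_{1},Y_{0},Y_{1} \preceq L$ all contain $E \preceq L$. Assume that $Y_{0} \cap Y_{1} = E$, and that $B_{k}$ and $Y_{k}$ are SCF-independent over $E$ for $k = 0,1$. Let $f : B_{0}^{s} \to B_{1}^{s}$ be an $E^{s}$-isomorphism with $f(B_{0}) = B_{1}$. Enumerate $B_{0}$ and $B_{1}$, and also $\SG(B_{0})$ and $\SG(B_{1})$, so that they correspond under $f$. If
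$$
\tp(\SG(B_{0})/\SG(Y_{0})) \cup \tp(\SG(B_{1})/\SG(Y_{1}))
$$
is realized in $\SG(L)$, then $\tp(B_{0}/Y_{0}) \cup \tp(B_{1}/Y_{1})$ is realized in an elementary extension of $L$.
\end{fact}

This is the case of Chatzidakis's theorem in which the five sets are models. Her hypothesis asks for elementary maps defined on the subsystems generated by $\SG(B_{k}) \cup \SG(Y_{k})$. A realization as above supplies them, since an elementary map extends to the algebraic closure of its domain, which contains the generated subsystem.

\begin{fact}[{\cite[Proposition 5.5]{Cha02}}] \label{fact:pair}
If $\Omega \supseteq L$ is an algebraically closed field, then $\SG(L)$ is uniformly interpretable in the pair $(\Omega,L)$. An automorphism $\sigma$ of a finite Galois extension $L(\alpha)/L$ can be coded by $(\alpha,\sigma\alpha)$.
\end{fact}

\subsection{The case of SOP$_{1}$}

The following is \cite[Proposition 5.8]{Ram}. As there, we deduce it from Fact \ref{fact:amalgamation}.

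\begin{prop} \label{prop:field}
Let $K$ be a PAC field. If $\Th(\SG(K))$ is NSOP$_{1}$, then so is $\Th(K)$.
\end{prop}

\begin{proof}
Add to the pair $(K^{\mathrm{alg}},K)$ the sorts of $\SG(K)$ and the coding maps of Fact \ref{fact:pair}. Then add Skolem functions, and work in a monster model $(\Omega,L,\SG(L))$ of the resulting theory. We denote Skolem hulls by script letters, and their intersections with $L$ by the corresponding plain letters. For a hull $\mathcal{B}$, we have $B \preceq L$ and $B^{s} \subseteq \mathcal{B}$, and the part of $\mathcal{B}$ in the new sorts is $\SG(B)$. An isomorphism of hulls acts on that part by the map induced by its restriction to $B^{s}$.

Suppose a ring formula $\varphi(x,y)$ has SOP$_{1}$ in $L$. Apply Lemma \ref{lem:array} in the monster model, with $s_{a} = a$ and a single label. By Ramsey's theorem and compactness, we obtain $b$ and a $b$-indiscernible sequence $(c_{i},d_{i})_{i < \omega + \omega}$ in $L$ satisfying the three conclusions of that lemma. Let $\mathcal{E}$ be the hull of $(c_{i},d_{i})_{i < \omega}$. For $i < \omega$, let $\mathcal{B}$, $\mathcal{X}_{i}$, and $\mathcal{Y}_{i}$ be the hulls of $\mathcal{E}b$, $\mathcal{E}c_{\omega+i}$, and $\mathcal{E}d_{\omega+i}$, enumerated by Skolem terms over $\mathcal{E}$.

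For $i < j$ we have $\mathcal{X}_{i} \equiv_{\mathcal{E}\mathcal{X}_{<i}\mathcal{Y}_{<i}} \mathcal{Y}_{i}$, $\mathcal{B}\mathcal{X}_{i} \equiv \mathcal{B}\mathcal{X}_{0}$, and $\mathcal{Y}_{i}\mathcal{Y}_{j} \equiv \mathcal{Y}_{0}\mathcal{Y}_{1}$. For $k = 0,1$ we have $\mathcal{Y}_{k} \equiv_{\mathcal{E}} \mathcal{X}_{0}$, so we can choose $\mathcal{B}_{k}$ with $\mathcal{B}_{k}\mathcal{Y}_{k} \equiv_{\mathcal{E}} \mathcal{B}\mathcal{X}_{0}$. The isomorphism $\mathcal{B}_{0} \to \mathcal{B}_{1}$ given by the enumerations restricts to an $E^{s}$-isomorphism $f : B_{0}^{s} \to B_{1}^{s}$ with $f(B_{0}) = B_{1}$. Lemma \ref{lem:types}(2), applied in the NSOP$_{1}$ structure $\SG(L)$, gives a tuple $u'$ such that, in that structure,
$$
u'\,\SG(Y_{k}) \equiv \SG(B)\,\SG(X_{0}) \equiv \SG(B_{k})\,\SG(Y_{k}) \qquad (k = 0,1).
$$

It remains to check the independence hypotheses of Fact \ref{fact:amalgamation}. By indiscernibility, a formula over $\mathcal{E}bd_{\omega+1}$ which holds of $c_{\omega}d_{\omega}$ also holds of $c_{i}d_{i}$ for all large $i < \omega$. So $\tp(\mathcal{X}_{0}\mathcal{Y}_{0}/\mathcal{B}\mathcal{Y}_{1})$ is finitely satisfiable in $\mathcal{E}$. This gives $Y_{0} \cap Y_{1} = E$. By quantifier elimination for separably closed fields in the language with the $p$-coordinate functions, every $\emptyset$-definable relation of $L^{s}$ restricts to a $\emptyset$-definable relation of $L$. Hence the type of $X_{0}$ over $B$ in $L^{s}$ is finitely satisfiable in $E$, so $B$ and $X_{0}$ are SCF-independent over $E$. The same then holds for $B_{k}$ and $Y_{k}$.

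By Fact \ref{fact:amalgamation}, $\tp(B_{0}/Y_{0}) \cup \tp(B_{1}/Y_{1})$ is consistent. But it contains both $\varphi(x,d_{\omega})$ and $\varphi(x,d_{\omega+1})$, where $x$ is the tuple of variables corresponding to $b$. This is a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{thm}[{\cite[Theorem 5.12]{Ram}}] \label{thm:main}
Let $\Gamma$ be a graph, and let $K$ be any PAC field whose absolute Galois group is isomorphic to $\widetilde{G_{\Gamma}}$. For every $n \geq 1$, the theory of $K$ in the language of rings is NSOP$_{n}$ if and only if $\Th(\Gamma)$ is NSOP$_{n}$.
\end{thm}

\begin{proof}
By Fact \ref{fact:sop}(2), we may assume $n \neq 2$. If $\Th(\Gamma)$ is NSOP$_{n}$, then so is $\Th(\SG(K))$, by Theorem \ref{thm:group}. Hence $\Th(K)$ is NSOP$_{n}$, by Fact \ref{fact:nsopn} when $n \geq 3$ and by Proposition \ref{prop:field} when $n = 1$.

For the converse, it suffices to recall why $K$ interprets $\Gamma$ (see \cite[Section 28.10]{FJ}). By Lemma \ref{lem:admissible}(1), the vertices correspond to the Galois extensions of $K$ with group $D_{p}$. Two distinct vertices are adjacent exactly when the compositum of their quadratic subfields contains the quadratic subfield of a Galois extension with group $D_{q}$. Code each of these extensions by the coefficients of the minimal polynomial of a primitive element. The degrees are bounded, so these conditions, and equality of the coded extensions, are first-order in the coefficients.
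\end{proof}

\begin{cor}[{\cite[Corollary 5.13]{Ram}}]
For each $n \geq 3$, some pure PAC field has SOP$_{n}$ and is NSOP$_{n+1}$.
\end{cor}

\begin{proof}
Some structure in a finite language has these two properties \cite[Claim 2.8]{She}, and it is bi-interpretable with a graph $\Gamma$ \cite[Theorem 5.5.1]{Hod}. Every projective profinite group is the absolute Galois group of a PAC field \cite{LvdD}. Apply Theorem \ref{thm:main} to such a field for $\widetilde{G_{\Gamma}}$.
\end{proof}

\begin{rem}
A recent preprint of Chernikov \cite{Che} shows that SOP$_{2}$ and SOP$_{3}$ are equivalent for theories. Together with Fact \ref{fact:sop}(2), this reduces Theorem \ref{thm:main} to the case $n \geq 3$, and all of our arguments about SOP$_{1}$ could then be omitted. We have not used this result.
\end{rem}

\begin{thebibliography}{LvdD81}

\bibitem[Ahn19]{Ahn} J. Ahn, \emph{Mekler's construction and tree properties}, arXiv:1903.07087, 2019.

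\bibitem[BPT24]{BPT} B. Boissonneau, A. Papadopoulos, and P. Touchard, \emph{Mekler's construction and Murphy's law for 2-nilpotent groups}, arXiv:2403.20270, 2024.

\bibitem[Cha02]{Cha02} Z. Chatzidakis, \emph{Properties of forking in $\omega$-free pseudo-algebraically closed fields}, J. Symbolic Logic \textbf{67} (2002), 957--996.

\bibitem[Cha19]{Cha19} Z. Chatzidakis, \emph{Amalgamation of types in pseudo-algebraically closed fields and applications}, J. Math. Log. \textbf{19} (2019), 1950006; arXiv:1704.08132.

\bibitem[CDM80]{CDM} G. Cherlin, L. van den Dries, and A. Macintyre, \emph{The elementary theory of regularly closed fields}, preprint, 1980.

\bibitem[Che26]{Che} A. Chernikov, \emph{SOP$_{2}$ = SOP$_{3}$}, arXiv:2608.13291, 2026.

\bibitem[CH19]{CH} A. Chernikov and N. Hempel, \emph{Mekler's construction and generalized stability}, Israel J. Math. \textbf{230} (2019), 745--769.

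\bibitem[CR16]{CR} A. Chernikov and N. Ramsey, \emph{On model-theoretic tree properties}, J. Math. Log. \textbf{16} (2016), 1650009.

\bibitem[CS09]{CS} M. Cohen and S. Shelah, \emph{Stable theories and representation over sets}, arXiv:0906.3050, 2009.

\bibitem[DS04]{DS} M. D\v{z}amonja and S. Shelah, \emph{On $\vartriangleleft^{*}$-maximality}, Ann. Pure Appl. Logic \textbf{125} (2004), 119--158.

\bibitem[FJ08]{FJ} M. D. Fried and M. Jarden, \emph{Field Arithmetic}, third edition, Springer, Berlin, 2008.

\bibitem[Hod93]{Hod} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem[KR20]{KR} I. Kaplan and N. Ramsey, \emph{On Kim-independence}, J. Eur. Math. Soc. \textbf{22} (2020), 1423--1474.

\bibitem[LvdD81]{LvdD} A. Lubotzky and L. van den Dries, \emph{Subgroups of free profinite groups and large subfields of $\widetilde{\mathbb{Q}}$}, Israel J. Math. \textbf{39} (1981), 25--45.

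\bibitem[Mek81]{Mek} A. H. Mekler, \emph{Stability of nilpotent groups of class 2 and prime exponent}, J. Symbolic Logic \textbf{46} (1981), 781--788.

\bibitem[Mut26]{Mut} S. Mutchnik, \emph{On NSOP$_{2}$ theories}, J. Eur. Math. Soc. \textbf{28} (2026), no.~8.

\bibitem[Ram26]{Ram} N. Ramsey, \emph{Classification theory and the construction of PAC fields}, arXiv:2605.28299, 2026.

\bibitem[She96]{She} S. Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic \textbf{80} (1996), 229--255.

\end{thebibliography}

\end{document}
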